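\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\newlist{romanlist}{enumerate}{1}
\setlist[romanlist]{label=\textup{(\roman*)},nosep}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Nonlinear shift registers of maximal period\\ and bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear feedback shift registers of length $n$ and period $2^n-1$ exist for
every $n$. It is an old problem to reach the same period, for arbitrary $n$,
with a feedback function that is nonlinear but still simple. We prove that for
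every $n\ge4$ this can be done with a feedback function of algebraic degree at
most $16$. For $n\ge25$ the function is given by a closed formula in terms of a
primitive polynomial; if this polynomial is a trinomial, the formula takes $58$
gates, whatever the length. For large $n$, the function can be chosen to have
exponentially small correlation with all affine functions. The conjecture of
Chan, Games and Rushanan, that degree $2$ is always enough, remains open.
\end{abstract}

\section{Introduction and results}

A \emph{feedback shift register} of length $n$ produces a binary sequence by
computing each term from the $n$ terms before it, according to a fixed rule
\begin{equation}\label{EqRec}
  y_{t+n}=F(y_t,y_{t+1},\ldots,y_{t+n-1}).
\end{equation}
When $F$ is linear, the behaviour of the register can be read off from its
characteristic polynomial. In particular, the register runs through all
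$2^n-1$ nonzero states exactly when this polynomial is primitive, and so there
are linear registers of period $2^n-1$ for every $n$; see Golomb \cite{Golomb}.
No comparable theory is available when $F$ is nonlinear.

We work over $\F_2$ throughout, with the following terminology.

\begin{defn}\label{Def1}
A \emph{feedback function} of length $n$ is a map $F:\F_2^n\to\F_2$. Its
\emph{degree} is the total degree of the multilinear polynomial that represents
it, and its \emph{state map} is
\[
  T_F(x_0,\ldots,x_{n-1})=\bigl(x_1,\ldots,x_{n-1},F(x_0,\ldots,x_{n-1})\bigr).
\]
We say that $F$ is
\begin{romanlist}
  \item \emph{nonsingular} if $T_F$ is a permutation of $\F_2^n$;
  \item \emph{maximal} if $T_F$ fixes $0$ and permutes the other $2^n-1$
        states in one cycle.
\end{romanlist}
\end{defn}

The nonsingular functions are those of the form $x_0+G(x_1,\ldots,x_{n-1})$.
The zero state has to be left out if the degree is to be small, because a cycle
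through all $2^n$ states forces $G$ to have odd weight, and hence degree $n-1$
\cite{Golomb}.

There are $2^{2^{n-1}-n}$ maximal feedback functions of length $n$
\cite{deBruijn}, and the difficulty is to find simple ones. Chan, Games and
Rushanan conjectured that there is a maximal function of degree $2$ for every
$n\ge4$ (see \cite{CGR,DLRS}). Examples of low degree have been found by
computer searches \cite{Dubrova2012,DLRS}, which are limited to small lengths;
the record quoted in \cite{WZL} is $n=33$. A systematic construction is asked
for by Dubrova \cite{Dubrova2012} and, with the emphasis on low degree, by
Filiol and Filiol \cite{Filiol}. Turan \cite{Turan} points out the lack of a
method that combines maximal period with properties such as a large distance
from the affine functions.

Several constructions do work for large $n$. The cross-join method changes a
linear function at a few states; in the version of Szmidt \cite{Szmidt}, one
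cross-join alters four values and gives a function of degree $n-2$. Dubrova
\cite{Dubrova2013} reaches the period $2^n-1$ with registers in Galois form,
which have feedback into several stages and so fall outside Definition
\ref{Def1}. Closest to the present paper is the work of Rozhkov
\cite{Rozhkov2010,Rozhkov2014} and Sarantsev
\cite{Sarantsev2023,Sarantsev2024}. One passes a linear recurring sequence
through a nonlinear filter; if $n$ consecutive outputs determine the state of
the linear register, then the outputs obey a recurrence \eqref{EqRec} with the
same cycle structure. Rozhkov finds infinite classes of such bijections for
filters in four, five and six variables, and Sarantsev computes the resulting
feedback function, and its degree, for a particular cubic filter. To our
knowledge, however, no absolute bound on the degree has been established for
nonlinear maximal functions of infinitely many lengths.

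Our aim is to prove such a bound for all lengths: \emph{for every $n\ge4$ there
is a nonlinear maximal feedback function of degree at most $16$}. We use the
filtering principle just described, for which we claim no novelty.\footnote{We
know \cite{Rozhkov2010,Rozhkov2014,Sarantsev2023,Sarantsev2024} from their
abstracts only, and the bijections behind Theorem \ref{ThmFormula} may overlap
with Rozhkov's classes.} Two things are needed to make it yield the result. The
filter has to work for a class of linear registers so large that it provably
contains primitive ones, and the elimination of the linear sequence has to take
a bounded number of steps, uniformly over this class.

In Section 2 we show that a certain filter in six variables has both
properties. It imposes conditions on only five coefficients of the
characteristic polynomial, and leads to an explicit feedback function (Theorem
\ref{ThmFormula}). For a polynomial with $w+2$ terms, this function is computed
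by $30w+28$ gates. As an example, we obtain a nonlinear maximal register of
length $74\,207\,281$ with $58$ gates.

In Section 3 we count the primitive polynomials that meet our conditions, and
deduce the main result, Theorem \ref{ThmMain}. We then let the filter depend on
an arbitrary Boolean function. For each fixed $k\ge2$ and large $n$, this gives
at least $2^{c_kn^k}$ maximal functions of degree at most $16(k+1)^2$, with
$c_k>0$ (Theorem \ref{ThmMany}); the linear ones number fewer than $2^n$.

In Section 4 we show that the functions of degree at most $16$ can be chosen at
distance at least $2^{n-1}(1-2^{-n/200})$ from every affine function, once $n$
is large (Theorem \ref{ThmFar}). We have not succeeded in lowering the degree
from $16$ to $2$, so the conjecture of Chan, Games and Rushanan itself is not
decided here.

\section{Registers with the same cycles}

We first recall how a register can be transported by a map on sequences. We
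then choose the map, and compute the new register.

\subsection{Notations and conjugation}

All sequences are indexed by $\Z$, and for $a\in\F_2$ we write $\bar a=1+a$.
The set of solutions of \eqref{EqRec} is denoted by $\Omega(F)$. If $F$ is
nonsingular, then $\Omega(F)$ consists of $2^n$ periodic sequences, one for
each initial state.

The letter $f$ will always stand for a polynomial
\[
  f=\sum_{i=0}^nf_iX^i=X^n+\sum_{i\in I}X^i+1\in\F_2[X],
  \qquad I\subseteq\{1,\ldots,n-1\}.
\]
The \emph{linear register} of $f$ has feedback function
$x_0+\sum_{i\in I}x_i$. Its set of sequences, which we write as $\Omega(f)$, is
defined by
\begin{equation}\label{EqLin}
  s_{t+n}=s_t+\sum_{i\in I}s_{t+i}\qquad(t\in\Z).
\end{equation}
The next Lemma is the filtering principle, in the form that we will use.

\begin{lem}\label{LemConj}
Let $R$ be a permutation of $\F_2^{\Z}$ that commutes with the shift and fixes
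the zero sequence, and let $Y=R(\Omega(f))$. Suppose that $F$ is a feedback
function with $y_n=F(y_0,\ldots,y_{n-1})$ for all $y\in Y$. Then $F$ is
nonsingular, $\Omega(F)=Y$, and $T_F$ has the same cycle structure as the
linear register of $f$. If $f$ is primitive, then $F$ is maximal.
\end{lem}

\begin{proof}
The set $Y$ consists of $2^n$ periodic sequences and is invariant under the
shift, so its elements satisfy \eqref{EqRec} for all $t$. Hence
$(y_0,\ldots,y_{n-1})$ determines $y_t$ for $t\ge0$, and by periodicity for all
$t$. The map $y\mapsto(y_0,\ldots,y_{n-1})$ is therefore a bijection from $Y$
to $\F_2^n$, and it carries the shift to $T_F$. In the same way, the shift on
$\Omega(f)$ is carried to the state map of the linear register. Finally, $R$
carries the shift on $\Omega(f)$ to the shift on $Y$. All three bijections
preserve zero, and the assertions follow.
\end{proof}

\subsection{Marked positions}

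Our maps $R$ complement a term of a sequence when its neighbours form a certain
pattern. Invertible maps of this kind go back to the marker automorphisms of
Hedlund \cite{Hedlund}, and are known in the theory of cellular automata as
conserved landscapes \cite{ToMa}. The pattern that we use is listed by Haugland
and Omland \cite{HaOm}, who write it as $0\star-110$.

\begin{defn}\label{DefMark}
For a sequence $s$ and $t\in\Z$, put
\[
  z_t(s)=\bar s_{t-1}\,s_{t+2}\,s_{t+3}\,\bar s_{t+4}.
\]
The position $t$ is \emph{marked} in $s$ if $z_t(s)=1$, that is, if
$s_{t-1}=0$ and $(s_{t+2},s_{t+3},s_{t+4})=(1,1,0)$.
\end{defn}

\begin{lem}\label{LemMark}
Let $s$ be a sequence.
\begin{romanlist}
  \item Distinct marked positions of $s$ differ by at least $5$.
  \item If $s'$ differs from $s$ only at marked positions of $s$, then $s$ and
        $s'$ have the same marked positions.
\end{romanlist}
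\end{lem}

\begin{proof}
Let $t$ be marked. A mark at $t+1$ or $t+2$ would require $s_{t+4}=1$, a mark
at $t+3$ would require $s_{t+2}=0$, and a mark at $t+4$ would require
$s_{t+3}=0$. This proves (i).

By (i), none of $t-1$, $t+2$, $t+3$, $t+4$ is marked when $t$ is, so every mark
of $s$ is a mark of $s'$. If $s$ and $s'$ differ at just one position, then
this position is marked in both, and we may exchange their roles to get (ii).
Induction gives (ii) when they differ at finitely many positions. This is
enough, as each $z_t$ depends on only four terms.
\end{proof}

\begin{defn}\label{DefR}
Let $m\ge0$, and let $C:\F_2^m\to\F_2$ be any function, which we call the
\emph{control function}. Define $R_C:\F_2^{\Z}\to\F_2^{\Z}$ by
\[
  R_C(s)_t=s_t+e_t(s),\qquad
  e_t(s)=z_t(s)\,C\bigl(z_{t+6}(s),z_{t+12}(s),\ldots,z_{t+6m}(s)\bigr).
\]
For $m=0$ and $C=1$ we get the map $R_1$, which complements all marked terms.
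\end{defn}

Put $r=6m+4$. Splitting off the first factor of $z_t$, we can write
\[
  e_t(s)=\bar s_{t-1}\,E(s_{t+2},\ldots,s_{t+r}),
\]
where $E$ is a polynomial that vanishes when $s_{t+3}=0$. If $C$ has degree at
most $k$, then $E$ has degree at most $4k+3$.

\begin{cor}\label{CorInv}
The map $R_C$ is an involution that commutes with the shift and fixes the zero
sequence. If $y=R_C(s)$, then $z_t(y)=z_t(s)$ for all $t$, and
\begin{equation}\label{EqMixed}
  e_t(s)=e_t(y)=\bar s_{t-1}\,E(y_{t+2},\ldots,y_{t+r})
               =\bar y_{t-1}\,E(s_{t+2},\ldots,s_{t+r}).
\end{equation}
\end{cor}

\begin{proof}
By Lemma \ref{LemMark}, $s$ and $y$ have the same marks. Hence $e_t(y)=e_t(s)$,
and $R_C(y)=s$. If $s_{t-1}=y_{t-1}$, then \eqref{EqMixed} follows at once.
Otherwise $t-1$ is marked, so $s_{t+3}=y_{t+3}=0$, and all four expressions in
\eqref{EqMixed} vanish. The other assertions are clear.
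\end{proof}

\subsection{An explicit feedback function}

We now compute the register that belongs to $R_1$. The computation requires a
few coefficients at the two ends of $f$ to vanish, and leaves all the others
free.

\begin{defn}\label{DefAdm}
The polynomial $f$ is \emph{$h$-admissible} if
$I\subseteq\{2,3,\ldots,n-1-h\}$, in other words, if $f_1=0$ and
$f_{n-1}=\cdots=f_{n-h}=0$.
\end{defn}

Let $n\ge9$, and let $f$ be $4$-admissible. We define polynomials in
$x_0,\ldots,x_{n-1}$ by
\[
  p_k=\begin{cases}
    x_k+\bar x_{k-1}x_{k+2}x_{k+3}\bar x_{k+4}&\text{if }1\le k\le n-5,\\
    x_k&\text{if }k=0\text{ or }n-4\le k\le n-1,
  \end{cases}
\]
and then by
\begin{align*}
  A_j&=p_j+\sum_{i\in I}p_{i+j}\quad(0\le j\le4),&
  B&=p_{n-1}+\sum_{i\in I}p_{i-1},\\
  U&=\bar x_{n-2}\,A_1A_2\bar A_3,&
  V&=\bar x_{n-1}\,A_2A_3\bar A_4.
\end{align*}
Our feedback function is
\begin{equation}\label{EqF}
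  F_f=A_0+V+x_2x_3\bar x_4\,(1+B+U).
\end{equation}
By a \emph{gate} we mean any Boolean operation with two inputs.

\begin{thm}\label{ThmFormula}
Let $f$ be $4$-admissible of degree $n\ge9$, and let $w=|I|$. Then:
\begin{romanlist}
  \item $\Omega(F_f)=R_1(\Omega(f))$, and $F_f$ has the same cycle structure
        as the linear register of $f$. If $f$ is primitive, $F_f$ is maximal.
  \item The degree of $F_f$ is at most $16$.
  \item $F_f$ depends on at most $11w+11$ variables, and can be computed with
        at most $30w+28$ gates.
\end{romanlist}
\end{thm}

\begin{proof}
Let $s\in\Omega(f)$ and $y=R_1(s)$. Write $z_t$ for $z_t(s)=z_t(y)$, so that
$y_t=s_t+z_t$, and evaluate all polynomials at $x_k=y_k$. By Lemma
\ref{LemConj}, part (i) will follow if we show that $F_f=y_n$.

We have $p_k=s_k$ for $1\le k\le n-5$, and $p_k=s_k+z_k$ for the other five
values of $k$. As $I\subseteq\{2,\ldots,n-5\}$, the recurrence \eqref{EqLin}
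with $t=0$ and $t=-1$ gives
\begin{equation}\label{EqAB}
  A_0=s_n+z_0,\qquad B=s_{-1}+z_{n-1}.
\end{equation}
We claim that
\begin{equation}\label{EqUV}
  U=z_{n-1},\qquad V=z_n.
\end{equation}

First, suppose that none of $n-4,\ldots,n-1$ is marked. Then $p_k=s_k$ for all
$k\ge1$, so $A_j=s_{n+j}$ for $1\le j\le4$. Also $x_{n-2}=s_{n-2}$ and
$x_{n-1}=s_{n-1}$, and \eqref{EqUV} is just Definition \ref{DefMark}.

Next, suppose that $t=n-a$ is marked, where $1\le a\le4$. By Lemma
\ref{LemMark}, no other position among $n-4,\ldots,n$ is marked. Thus we must
show that $V=0$, and that $U=1$ exactly when $a=1$. Now $p_k=s_k$ for all
$k\ge1$ other than $t$, and the indices that occur in $A_j$ are at most
$n-5+j$. It follows that $A_j=s_{n+j}$ for $1\le j\le4-a$. We go through the
four cases, using that $t$ is marked in both $s$ and $y$.
\begin{itemize}[nosep]
  \item If $a=1$, then $(A_1,A_2,A_3)=(s_{t+2},s_{t+3},s_{t+4})=(1,1,0)$ and
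        $x_{n-2}=y_{t-1}=0$. Hence $U=1$ and $V=0$.
  \item If $a=2$, then $A_2=s_{t+4}=0$. Hence $U=V=0$.
  \item If $a=3$, then $A_1=s_{t+4}=0$ and $x_{n-1}=y_{t+2}=1$. Hence $U=V=0$.
  \item If $a=4$, then $x_{n-2}=y_{t+2}=1$ and $x_{n-1}=y_{t+3}=1$. Hence
        $U=V=0$.
\end{itemize}
This proves \eqref{EqUV}.

From \eqref{EqAB} and \eqref{EqUV} we get $s_{-1}=B+U$, and so \eqref{EqMixed}
gives
\[
  z_0=\bar s_{-1}\,y_2y_3\bar y_4=x_2x_3\bar x_4\,(1+B+U).
\]
Therefore $F_f=(s_n+z_0)+z_n+z_0=y_n$, as required.

The polynomials $p_k$, $A_j$ and $B$ have degree at most $4$. Hence $U$ and $V$
have degree at most $13$, and (ii) follows.

The variables that occur are among $x_0,\ldots,x_8$, $x_{n-2}$, $x_{n-1}$, and
$x_{i-2},\ldots,x_{i+8}$ for $i\in I$. We need at most $6w+4$ of the nonlinear
$p_k$, at $4$ gates each. The sums $A_0,\ldots,A_4,B$ take $6w$ gates, $U$ and
$V$ take $3$ each, and \eqref{EqF} takes $6$ more. This proves (iii).
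\end{proof}

\paragraph*{Remark.}
The marks near one end of the window $y_0,\ldots,y_{n-1}$ depend on terms
outside it, which \eqref{EqLin} expresses through terms near the other end. The
proof works because this dependence is not circular: $z_0$ needs $z_{n-1}$, by
way of $s_{-1}$, but $z_{n-1}$ does not involve $s_n$, and so does not need
$z_0$. This is the reason for skipping the position $t+1$ in Definition
\ref{DefMark}. With the shorter landscape $0\star10$ of Patt (see \cite{HaOm}),
each of $z_0$ and $z_{n-1}$ would need the other.

\medskip

We must still exclude that \eqref{EqF} collapses to a linear function. For this
we use the \emph{linear complexity} of a periodic sequence, which is the least
order of a linear recurrence that it satisfies. The argument is the standard
one for filtered sequences \cite{Key,Rueppel}.

\begin{prop}\label{PropLC}
Let $f$ be primitive and $4$-admissible of degree $n\ge9$. Then the linear
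complexity $\lambda$ of a nonzero sequence in $\Omega(F_f)$ satisfies
\[
  \frac{n-5}{4}\binom n3\le\lambda\le\sum_{j=1}^4\binom nj.
\]
In particular, $F_f$ is not linear.
\end{prop}

\begin{proof}
Let $\alpha$ be a root of $f$, and put $\alpha_a=\alpha^{2^a}$ for $0\le a<n$.
Our sequence is $y=R_1(s)$, where $s_t=\sum_a\gamma^{2^a}\alpha_a^t$ for some
$\gamma\in\F_{2^n}^*$. Substituting, we find $y_t=\sum_vc_v\alpha^{vt}$, where
$v$ runs over the integers below $2^n-1$ that have between one and four nonzero
binary digits. The linear complexity is the number of $v$ with $c_v\ne0$, which
gives the upper bound.

Let $v=\sum_{a\in S}2^a$, with $|S|=4$. Only the monomial
$s_{t-1}s_{t+2}s_{t+3}s_{t+4}$ contributes to $c_v$. As permanents and
determinants agree in characteristic $2$, we have
\[
  c_v=\gamma^v\det\bigl(\alpha_a^j\bigr)_{a\in S,\ j\in\{-1,2,3,4\}}
     =\gamma^v\alpha^{4v}\det\bigl(\beta_a^j\bigr)_{a\in S,\ j\in\{5,2,1,0\}},
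\]
where $\beta_a=\alpha_a^{-1}$. The last determinant is the product of the
Vandermonde determinant of the four $\beta_a$, which is nonzero, and the sum of
all monomials of degree $2$ in the $\beta_a$. This sum is a monic quadratic in
each variable. Therefore, every set of three indices lies in at least
$(n-3)-2$ sets $S$ with $c_v\ne0$. Each $S$ is counted four times in this way,
and the lower bound follows. It exceeds $n$, so $F_f$ cannot be linear.
\end{proof}

\paragraph*{Examples.}
A trinomial $X^n+X^i+1$ is $4$-admissible when $2\le i\le n-5$. If it is
primitive and $n\ge9$, it gives a nonlinear maximal register that reads at most
$22$ stages and uses at most $58$ gates. The smallest example is $X^9+X^4+1$.
At the other extreme, we may take the primitive trinomial
\[
  X^{74207281}+X^{9156813}+1
\]
of Brent and Zimmermann \cite{BrZi}.

Note that the linear complexity in Proposition \ref{PropLC} is only
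$n^4/24+O(n^3)$, and that $R_1$ is easily undone. We do not propose these
registers as keystream generators on their own.

\section{Registers of every length}

To apply Theorem \ref{ThmFormula} for a given $n$, we need an admissible
primitive polynomial of that degree. Primitive polynomials with prescribed
coefficients have been studied extensively; see for instance \cite{Cohen}. We
want explicit constants, with conditions at both ends, and so we go through the
usual character sum argument.

\paragraph*{Admissible primitive polynomials.}
Put $q=2^n$, and let $\Tr$ be the trace from $\F_q$ to $\F_2$. For a monic
$g\in\F_q[X]$, write $g^*(u)=u^{\deg g}g(1/u)$. We use the following case of
Weil's theorem, for the characters introduced by Hayes
\cite{Weil,Hayes}; see \cite[Chapter 5]{EfHa}. Let $M\in\F_q[X]$ be monic and
nonconstant, and let $h\ge0$. Let $\Lambda$ be a completely multiplicative
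function, with values on the unit circle, on the monic polynomials coprime to
$M$. Suppose that $\Lambda(g)$ depends only on $g^*$ modulo $u^{h+1}$ and on
$g$ modulo $M$, and that $\Lambda$ is not identically $1$. Then
\begin{equation}\label{EqWeil}
  \Bigl|\sum_{\alpha\in\F_q,\ M(-\alpha)\ne0}\Lambda(X+\alpha)\Bigr|
  \le(h+\deg M-1)\sqrt q.
\end{equation}

We write $\varphi$ for Euler's function, $W$ for the number of squarefree
divisors of $q-1$, and $P_h(n)$ for the number of $h$-admissible primitive
polynomials of degree $n$.

\begin{lem}\label{LemCount}
For $1\le h\le n-2$, we have
\[
  P_h(n)=\frac{\varphi(q-1)}{2^{h+1}n}\,(1+\delta),\qquad\text{where}\quad
  |\delta|\le\frac{2^{h+1}(h+1)W\sqrt q}{q-1}.
\]
Furthermore, $W\le6.5\,q^{1/5}$. In particular, $\delta\to0$ as $n\to\infty$,
uniformly for $h\le n/4$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the group of units of $\F_2[u]/(u^{h+1})$, which has order
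$2^h$. For a polynomial over $\F_q$, let $N$ denote the product of its $n$
conjugates under the Galois group of $\F_q$ over $\F_2$. If
$\alpha\in\F_q^*$ has characteristic polynomial $f=N(X+\alpha)$, then
\[
  N(1+\alpha u)=1+f_{n-1}u+f_{n-2}u^2+\cdots,\qquad\Tr(1/\alpha)=f_1.
\]
Thus $f$ is $h$-admissible if and only if $N(1+\alpha u)=1$ in $\Gamma$ and
$\Tr(1/\alpha)=0$.

Let $\psi$ be a character of $\Gamma$, let $\epsilon\in\{0,1\}$, and let $\chi$
be a character of $\F_q^*$. For monic $g$ with $g(0)\ne0$, define
\[
  \Lambda_{\psi,\epsilon,\chi}(g)
  =\psi\bigl(N(g^*)\bigr)\,(-1)^{\epsilon\Tr(g'(0)/g(0))}\,\chi\bigl(g(0)\bigr).
\]
This function is completely multiplicative, and depends only on $g^*$ modulo
$u^{h+1}$ and on $g$ modulo $X^2$. These two residues can be prescribed
independently. Moreover, $N(g^*)$ takes every value in $\Gamma$, because
$N(1+cu^j)\equiv1+\Tr(c)u^j\pmod{u^{j+1}}$. Hence
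$\Lambda_{\psi,\epsilon,\chi}$ is identically $1$ only if $\psi$ and $\chi$ are
trivial and $\epsilon=0$. In that case, the sum
$S(\psi,\epsilon,\chi)=\sum_{\alpha\ne0}\Lambda_{\psi,\epsilon,\chi}(X+\alpha)$
equals $q-1$; in all other cases it has absolute value at most $(h+1)\sqrt q$,
by \eqref{EqWeil} with $M=X^2$.

We now detect admissibility by orthogonality, and primitivity by Vinogradov's
formula. As each primitive polynomial has $n$ roots, this gives
\[
  nP_h(n)=\frac{\varphi(q-1)}{q-1}\sum_{d\mid q-1}\frac{\mu(d)}{\varphi(d)}
  \sum_{\ord\chi=d}\frac1{2^{h+1}}\sum_{\psi,\epsilon}S(\psi,\epsilon,\chi).
\]
There are $\varphi(d)$ characters of order $d$ and $2^{h+1}$ pairs
$(\psi,\epsilon)$, so the bound on $\delta$ follows.

Finally, $q-1$ is odd, and $2p^{-1/5}<1$ for primes $p>31$. The ten odd primes
up to $31$ have product greater than $10^{11}$, so
\[
  Wq^{-1/5}\le\prod_{p\mid q-1}2p^{-1/5}\le2^{10}\cdot10^{-11/5}<6.5.\qedhere
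\]
\end{proof}

\begin{thm}\label{ThmMain}
For every $n\ge4$ there exists a nonlinear maximal feedback function of length
$n$ and degree at most $16$. For $n\ge25$, it can be taken of the form $F_f$.
\end{thm}

\begin{proof}
For $n\ge9$ it is enough, by Theorem \ref{ThmFormula} and Proposition
\ref{PropLC}, to show that $P_4(n)>0$. By Lemma \ref{LemCount}, this holds if
$q-1>160\,W\sqrt q$, and so certainly if
\begin{equation}\label{EqSuff}
  2^{n/2}\ge161\,W.
\end{equation}
For $n\ge34$ we have $2^{3n/10}>1100>161\cdot6.5$, which implies
\eqref{EqSuff}. For $n=25,\ldots,33$, the number of distinct primes dividing
$2^n-1$ is $3,3,3,6,3,6,1,5,4$, respectively. As $161\cdot2^3<2^{12}$ and
$161\cdot2^6<2^{14}$, we have \eqref{EqSuff} in these cases too.

It remains to treat $n\le24$. The number $2^{19}-1$ is prime, so
\eqref{EqSuff} holds for $n=19$. The trinomials
\[
  X^{18}+X^7+1,\quad X^{20}+X^3+1,\quad X^{21}+X^2+1,\quad X^{23}+X^5+1
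\]
are primitive \cite{Stahnke} and $4$-admissible. For $n=22$ and $n=24$, maximal
functions of degree $2$ are listed in \cite{Dubrova2012}. For $4\le n\le17$,
every nonsingular function has degree at most $n-1\le16$, and there are
$2^{2^{n-1}-n}>2^{n-1}$ maximal functions, of which at most $2^{n-1}$ are
linear.
\end{proof}

\paragraph*{Remark.}
By Lemma \ref{LemCount}, the proportion of $4$-admissible polynomials among the
primitive ones tends to $1/32$. Thus a nonlinear register of a given large
length is found in the same way as a linear one: choose the free coefficients
of $f$ at random until $f$ is primitive. The expected number of trials is
asymptotically the same in both cases.

\paragraph*{Arbitrary control functions.}
So far, each linear register has given one nonlinear register. If more leading
coefficients of $f$ vanish, we can use all the maps $R_C$ of Definition
\ref{DefR}.

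\begin{lem}\label{LemControl}
Let $C$ be a control function in $m$ variables, of degree at most $k$, and put
$r=6m+4$. Let $f$ be $2r$-admissible of degree $n>2r$. Then
$R_C(\Omega(f))=\Omega(F)$ for a feedback function $F$ of length $n$ and degree
at most $16(k+1)^2$. If $f$ is primitive, then $F$ is maximal.
\end{lem}

\begin{proof}
Put $D=4(k+1)$, so that the polynomial $E$ in \eqref{EqMixed} has degree at
most $D-1$. Let $s\in\Omega(f)$ and $y=R_C(s)$, and write $e_t=s_t+y_t$. We
express a succession of quantities as polynomials in $y_0,\ldots,y_{n-1}$ that
do not depend on the choice of $s$.

For $1\le t\le n-1-r$, we have
$s_t=y_t+\bar y_{t-1}E(y_{t+2},\ldots,y_{t+r})$, of degree at most $D$. For
$1\le j\le r$, all indices on the right of
$s_{n+j}=s_j+\sum_{i\in I}s_{i+j}$ lie between $1$ and $n-1-r$, by our
assumptions on $f$. Hence $s_{n+1},\ldots,s_{n+r}$ also have degree at most
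$D$. By \eqref{EqMixed},
\[
  e_{n-1}=\bar y_{n-2}\,E(s_{n+1},\ldots,s_{n+r-1}),\qquad
  e_n=\bar y_{n-1}\,E(s_{n+2},\ldots,s_{n+r}),
\]
and these have degree at most $1+(D-1)D$. Because $1\notin I$, the same bound
holds for
\[
  s_{-1}=y_{n-1}+e_{n-1}+\sum_{i\in I}s_{i-1}.
\]
Using \eqref{EqMixed} again, we see that $e_0=\bar s_{-1}E(y_2,\ldots,y_r)$ has
degree at most $1+(D-1)D+(D-1)=D^2$. Finally,
\[
  y_n=y_0+e_0+\sum_{i\in I}s_i+e_n
\]
has degree at most $D^2$, and Lemma \ref{LemConj} applies.
\end{proof}

\begin{thm}\label{ThmMany}
Let $n$ be sufficiently large, let $m=\lfloor n/50\rfloor$, and let
$2\le k\le m$. Then there are at least $2^{\binom mk-n}$ maximal feedback
functions of length $n$ and degree at most $16(k+1)^2$. At least one of them
produces a sequence of linear complexity at least
$\frac12\bigl(\binom mk-n\bigr)$.
\end{thm}

\begin{proof}
For large $n$ we have $12m+8\le n/4$, so Lemma \ref{LemCount} provides a
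primitive polynomial $f$ of degree $n$ that is $(12m+8)$-admissible. Fix a
nonzero $s\in\Omega(f)$. There are at least $2^{\binom mk}$ control functions
$C$ in $m$ variables of degree at most $k$. By Lemma \ref{LemControl}, each
gives a maximal function $F$ of the required degree, with
$R_C(s)\in\Omega(F)$.

The values $z_t,z_{t+6},\ldots,z_{t+6m}$ depend on disjoint sets of terms,
which lie in an interval of length $6m+6\le n$. Since every nonzero word of
length $n$ occurs in $s$, the vector $(z_{t+6}(s),\ldots,z_{t+6m}(s))$ takes
all values in $\F_2^m$ as $t$ runs over the marked positions. Hence $R_C(s)$
determines $C$. As $\Omega(F)$ has $2^n$ elements, at most $2^n$ control
functions can give the same $F$, and the first assertion follows.

A maximal function is determined by any of its nonzero sequences, and at most
$2^{2\lambda}$ periodic sequences have linear complexity at most $\lambda$.
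This gives the second assertion.
\end{proof}

\section{Distance from the affine functions}

A function can be nonlinear and still agree with a linear one almost
everywhere, as happens after a single cross-join. The usual measure is the
\emph{nonlinearity} of $F$, which is the least number of states at which $F$
differs from an affine function. It is always less than $2^{n-1}$. We show that
the functions $F_f$ approach this value at an exponential rate, when $f$ has
many terms. The constant in the exponent has not been optimised.

\begin{thm}\label{ThmFar}
For every sufficiently large $n$ there exists a maximal feedback function of
length $n$ that
\begin{romanlist}
  \item has degree at most $16$;
  \item can be computed with at most $30n$ gates;
  \item has nonlinearity at least $2^{n-1}\bigl(1-2^{-n/200}\bigr)$.
\end{romanlist}
In fact, the proportion of $4$-admissible primitive polynomials $f$ of degree
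$n$ for which $F_f$ has these properties tends to $1$.
\end{thm}

The proof rests on two Lemmas. By a \emph{multiplier} we mean one of the $32$
Laurent polynomials
\[
  c=c_{-1}X^{-1}+1+c_1X+c_2X^2+c_3X^3+c_4X^4\qquad(c_j\in\F_2).
\]
Assume $n>20$. We call $f$ \emph{dense} if, for every multiplier $c$, the
product $cf$ contains at least $n/3$ of the terms $X^k$ with $10\le k\le n-11$.

\begin{lem}\label{LemDense}
At most $2^{24+0.92n}$ polynomials $f$ of degree $n$ are not dense.
\end{lem}

\begin{proof}
Fix a multiplier $c$, and let $g_k$ be the coefficient of $X^k$ in $cf$. If
$c_{-1}=1$, then $g_k$ is the sum of $f_{k+1}$ and certain $f_j$ with $j\le k$.
If $c_{-1}=0$, it is the sum of $f_k$ and certain $f_j$ with $j<k$. Hence $f$
is determined by the vector $(g_{10},\ldots,g_{n-11})$ together with $19$ of
the coefficients $f_1,\ldots,f_{n-1}$. The number of such vectors of weight
less than $n/3$ is at most $\sum_{j\le n/3}\binom nj\le2^{0.92n}$, because the
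binary entropy of $1/3$ is less than $0.92$. Summing over the $32$ multipliers
gives the result.
\end{proof}

\begin{lem}\label{LemCorr}
Let $f$ be $4$-admissible and dense, and let $\ell$ be an affine function on
$\F_2^n$. Then
\[
  \Bigl|2^{-n}\sum_{x\in\F_2^n}(-1)^{F_f(x)+\ell(x)}\Bigr|\le32\,(7/8)^{n/33}.
\]
\end{lem}

\begin{proof}
It suffices to prove the same bound for the mean over those $x$ that have
prescribed values of $x_2$, $x_3$, $x_4$, $x_{n-2}$ and $x_{n-1}$. On this set,
\eqref{EqF} reads $F_f=A_0+H(B,A_1,A_2,A_3,A_4)$ for a fixed function
$H:\F_2^5\to\F_2$. The Fourier expansion of $(-1)^H$ has $32$ coefficients, each
of absolute value at most $1$. Thus it is enough to show, for each multiplier
$c$, that the mean of $(-1)^G$ over our set is at most $(7/8)^{n/33}$ in
absolute value, where
\[
  G=c_{-1}B+A_0+c_1A_1+\cdots+c_4A_4+\ell.
\]

By the definitions of $A_j$ and $B$, we have
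$G=\sum_{k=1}^{n-5}g_kp_k+\ell'$, where $g_k$ is the coefficient of $X^k$ in
$cf$ and $\ell'$ is affine. Since $f$ is dense, there is a set $K$ of at least
$n/33$ indices between $10$ and $n-11$, all congruent modulo $11$, such that
$g_k=1$ for $k\in K$. For $k\in K$, consider the block of variables
\[
  Q_k=\{x_{k-1},x_{k+2},x_{k+3},x_{k+4}\}.
\]
No block contains one of the five variables already prescribed. Indices from
different blocks differ by at least $6$, whereas indices in one monomial of $G$
differ by at most $5$. Therefore, if we also prescribe all other variables
outside the blocks, $G$ becomes a sum $\sum_{k\in K}G_k$, where $G_k$ is a
function of the variables in $Q_k$ only.

The product of the four variables in $Q_k$ occurs in $p_k$ and in no other
$p_j$, and $G$ has no monomials of higher degree. Hence $G_k$ has degree exactly
$4$, so it takes the value $1$ at an odd number of its $16$ arguments. The mean
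of $(-1)^{G_k}$ is thus at most $7/8$ in absolute value. The blocks are
disjoint, so these means multiply, and the Lemma follows on averaging over the
prescribed variables.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmFar}]
The number $q-1$ has at most $n$ distinct prime factors, and the $j$th of them
is at least $j+1$. Hence $\varphi(q-1)\ge(q-1)/(n+1)$, and Lemma
\ref{LemCount} gives $P_4(n)\ge2^n/(33n^2)$ for large $n$. By Lemma
\ref{LemDense}, the proportion of these polynomials that are dense tends to
$1$.

Let $f$ be one of the dense ones. By Theorem \ref{ThmFormula}, $F_f$ is maximal
and satisfies (i) and (ii), since $|I|\le n-6$. As
$\frac1{33}\log_2\frac87>\frac1{200}$, the bound in Lemma \ref{LemCorr} is less
than $2^{-n/200}$ for large $n$. So $F_f$ differs from every affine function at
no fewer than $2^{n-1}(1-2^{-n/200})$ states, which is (iii).
\end{proof}

\end{document}
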